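\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\gC}{\Gamma}
\newcommand{\gD}{\Delta}
\newcommand{\gS}{\Sigma}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Uniform exponential growth in fixed dimension]{A short proof of uniform exponential growth in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the main theorem of Gelander's notes \cite{Ge}: in a linear group which is not virtually solvable, any finite generating set produces a free semigroup within a number of steps depending only on the dimension. The proof uses linear algebra and textbook facts about algebraic groups and absolute values. In particular it does not use the height gap theorem.

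\section{The main statement}

For a finite subset $\gS$ of a group, write $\gS^k$ for the set of products of $k$ elements of $\gS$. The algebraic entropy of $\gS$ is
$$
 h(\gS)=\lim_{k\to\infty}\frac1k\log\#(\gS\cup\{1\})^k .
$$
Let $d^+(\gS)$ be the least $k$ such that two elements of $(\gS\cup\{1\})^k$ freely generate a free semigroup, with $d^+(\gS)=\infty$ if there is no such $k$.

\begin{thm}[{\cite[Theorem 1.1]{Ge}}]\label{thm:main}
To each $d>1$ corresponds an integer $m=m(d)$ with the following property. If $\BF$ is a field and $\gS\subset\GL_d(\BF)$ is a finite set such that $\langle\gS\rangle$ is not virtually solvable, then $d^+(\gS)\le m$. Consequently $h(\gS)\ge(\log 2)/m$.
\end{thm}

The set $\gS$ need not be symmetric, and the characteristic is arbitrary. Eskin, Mozes and Oh \cite{EMO} treated symmetric sets in characteristic $0$, with a bound depending on the group. The proof in \cite{Ge} quotes a consequence of Breuillard's height gap theorem \cite{Br1}. The height gap also underlies the strong Tits alternative \cite{Br2}, which for symmetric sets gives a free group; we do not consider free groups here. Chen, Hurtado and Lee \cite{CHL} later found a much shorter proof of the height gap, for symmetric sets, using the almost laws of Thom \cite{Th}. The shortest earlier route to Theorem \ref{thm:main} that we know of combines their argument with \cite{Ge}. Our proof is simpler than that route in four respects:
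\begin{enumerate}
\item It needs no comparison between the eigenvalues of a set of matrices and its minimal norm under conjugation, that is, neither Bochi's inequality \cite{Boc} nor its sharp ultrametric form \cite[Lemma 2.1]{Br1}. Cramer's rule takes their place.
\item It needs no specialization to a global field, and no heights, local fields or buildings.
\item It needs no almost laws, no dominance of word maps and no B\'ezout theorem.
\item One ping argument covers all absolute values, Archimedean or not.
\end{enumerate}

The main new step is the choice of the absolute value. We form a single number $\gD\theta$, where $\gD$ is the Gram determinant of the trace form in a basis consisting of short words, and $\theta$ is an explicit polynomial in traces. We then choose an absolute value with $|\gD\theta|\ge1$. The factor $\theta$ is designed so that some short positive word must have a large eigenvalue. At the same time $|\gD|^{-1}\le|\theta|$, which bounds the norms of all the generators by a power of that eigenvalue. These two facts are all that the ping argument requires.

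\begin{rem}
Several ideas are borrowed. Choosing an absolute value which makes a given number large, and then playing ping-pong in an exterior power, is the method of Tits \cite{Ti}. Breuillard \cite{Br2} uses heights to find an absolute value at which several quantities are controlled together. Setting the smallness of $\tr(w-1)$ on unitary groups against the norm of an algebraic integer is the idea of \cite{CHL}. Our way of obtaining smallness, by pigeonhole and the classical contraction of commutators, is also the mechanism behind \cite{Th}. Recovering matrices from traces goes back to Burnside. From \cite{Ge} (see also \cite{BG}) we take the passage to a compact limit semigroup, the use of the Cayley--Hamilton theorem for transversality, and the freedom to play ping with arbitrarily small balls. None of the results of these papers is assumed below.
\end{rem}

\section{Traces vs.\ norms}

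Throughout, $K$ is an algebraically closed field, $D>1$ and $n=D^2$. A \emph{positive} word is one without inverses. An integer is called \emph{bounded} if it is bounded in terms of the dimension alone.

Given an absolute value on $K$, let $\|x\|$ be the largest absolute value of an entry of a vector or matrix $x$. For a finite set $S$ of matrices, let $\Lambda(S)$ be the largest absolute value of an eigenvalue of an element of $S$. We measure everything against a real number $R$ such that
\begin{equation}\label{eq:R}
 R>1\qquad\text{and}\qquad |x+y|\le R\max\{|x|,|y|\}\quad\text{for all }x,y\in K .
\end{equation}
Any $R\ge2$ will do, and so will any $R>1$ in the non-Archimedean case. By \eqref{eq:R}, a sum of at most $2^j$ terms is at most $R^j$ times the largest of them, and
\begin{equation}\label{eq:unit}
 |x|<1/R\quad\Longrightarrow\quad|1+x|\ge1/R .
\end{equation}
Call a scalar, vector or matrix \emph{moderate} if its norm is at most a bounded power of $R$. A fixed polynomial with integer coefficients takes moderate values at moderate arguments.

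For $g_1,\dots,g_n\in\SL_D(K)$ and $x\in M_D(K)$ put
$$
 Q(x)=\big(\tr(g_ixg_j)\big)_{1\le i,j\le n},\qquad \gD=\gD(g_1,\dots,g_n)=\det Q(1).
$$
The form $\tr(xy)$ is non-degenerate in every characteristic, so $\gD\ne0$ exactly when the $g_i$ are a basis of $M_D(K)$. In that case let $L(x)\in M_n(K)$ be the matrix of left multiplication by $x$ in this basis. The representation $L$ is isomorphic to the sum of $D$ copies of the standard one. Hence it is faithful, maps $\SL_D$ to $\SL_n$, preserves the set of eigenvalues, and satisfies $\tr L(x)=D\tr x$.

\begin{lem}\label{lem:cramer}
If $\gD\neq0$ then $L(x)=Q(1)^{-1}Q(x)$. In particular, if $R$ satisfies \eqref{eq:R} and all eigenvalues of the matrices $g_ig_j$ and $g_ixg_j$ have absolute value at most $R$, then $\gD\cdot L(x)$ is moderate.
\end{lem}

\begin{proof}
Multiply $xg_j=\sum_kL(x)_{kj}\,g_k$ on the left by $g_i$ and take traces. This gives $Q(x)=Q(1)L(x)$. By Cramer's rule, the entries of $\gD\cdot L(x)$ are fixed integer polynomials in the entries of $Q(1)$ and $Q(x)$.
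\end{proof}

A subgroup $\gC\le\SL_D(K)$ is \emph{strongly irreducible} if each of its subgroups of finite index acts irreducibly on $K^D$. By Burnside's theorem \cite[Ch.~XVII]{La} this means that each of them spans $M_D(K)$, so the property survives extension of the field. For such a group, the identity component $H$ of the Zariski closure is irreducible. It is therefore non-trivial and reductive with finite center, that is, semisimple. We use three standard facts about non-trivial connected semisimple groups \cite{Bo}: the union of the tori of $H$ is Zariski dense; $H$ has no non-trivial character; and there is a homomorphism $\SL_2\to H$ with finite kernel.

Short words will be supplied by the following form of the escape lemma of \cite{EMO}. The proof is the usual stabilization of a chain of subspaces.

\begin{lem}\label{lem:escape}
Let $1\in\gS\subset\GL_r(K)$, and let $f$ be a polynomial of degree at most $e$ on $M_r(K)$. If $f$ vanishes on $\gS^N$, where $N=\binom{r^2+e}{e}$, then it vanishes on the group $\langle\gS\rangle$.
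\end{lem}

\begin{proof}
The polynomials of degree at most $e$ form a space of dimension $N$. Let $E_k$ be the subspace of those vanishing on $\gS^k$, where $\gS^0=\{1\}$. These subspaces decrease, so $E_k=E_{k+1}$ for some $k\le N$. For $s\in\gS$, the injective linear map $F(x)\mapsto F(sx)$ then sends $E_k$ into itself, hence onto itself. So $E_k$ is invariant under $\langle\gS\rangle$. It contains $f$, and all its elements vanish at $1$. Thus $f(\gamma\cdot1)=0$ for all $\gamma\in\langle\gS\rangle$.
\end{proof}

\section{Choice of an absolute value}

The aim of this section is the following statement.

\begin{thm}\label{thm:place}
There are constants $N=N(D)$ and $C=C(D)$ as follows. Let $K$ be countable, and let $1\in\gS\subset\SL_D(K)$ be a finite set generating a strongly irreducible group $\gC$. Then there are an absolute value on $K$ and a basis $g_1,\dots,g_n\in\gC$ of $M_D(K)$ such that $R=\Lambda(\gS^N)$ satisfies \eqref{eq:R}, and $\|L(s)\|\le R^C$ for all $s\in\gS$.
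\end{thm}

We first define the polynomial used in characteristic $0$. Let
$$
 w_0(x,y)=y,\qquad w_{k+1}(x,y)=x\,w_k(x,y)\,x^{-1}\,w_k(x,y)^{-1}.
$$
Cover the unitary group $\mathrm U(n)$ by $J$ sets of diameter at most $1/4$ in the operator norm. For $u\in\mathrm U(n)$, two of $1,u,\dots,u^J$ lie in the same set, so $\|u^j-1\|_\op\le1/4$ for some $1\le j\le J$. Fix $\ell$ with $2^\ell>n!\,D^n(2D)^J$, and for $a,b\in\SL_D(K)$ put
$$
 \Phi(a,b)=\prod_{j=1}^J\big(\tr w_\ell(a^j,b)-D\big).
$$
Since $\det a=1$, the Cayley--Hamilton theorem expresses $a^{-1}$ as an integer polynomial in $a$ and the coefficients of its characteristic polynomial. The same holds for $b$. So $\Phi$ is a polynomial of bounded degree in the entries of $a$ and $b$. Moreover:
\begin{itemize}
\item[$(*)$] $\Phi(a,b)$ is a fixed integer polynomial in the eigenvalues of finitely many fixed positive words in $a$ and $b$.
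\end{itemize}

\begin{lem}\label{lem:nonzero}
If $\gC\le\SL_D(\BC)$ is strongly irreducible, then $\Phi$ does not vanish identically on $\gC\times\gC$.
\end{lem}

\begin{proof}
It is enough to find $a,b$ with $\Phi(a,b)\ne0$ in the Zariski closure of $\gC$. This closure contains a quotient of $\mathrm{SU}(2)$ by a finite subgroup, and $\mathrm{SU}(2)$ contains a free group of rank two \cite{Ha}. So we may take $a,b$ to be free generators of a free group lying in a compact subgroup. In this free group the centralizer of $a^j$ is $\langle a\rangle$, which contains neither $b$ nor a non-trivial commutator. By induction, $w_k(a^j,b)\ne1$ for all $k$. Finally, the only element of trace $D$ in a compact subgroup of $\SL_D(\BC)$ is the identity.
\end{proof}

\begin{lem}\label{lem:gap}
There is $N_0=N_0(D)$ such that, whenever $g_1,\dots,g_n,a,b\in\SL_D(\BC)$ satisfy $|\gD(g_1,\dots,g_n)\,\Phi(a,b)|\ge1$, some positive word of length at most $N_0$ in these $n+2$ matrices has an eigenvalue of modulus at least $2$.
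\end{lem}

\begin{proof}
Otherwise there is, for each $k$, a tuple with $|\gD\Phi|\ge1$ whose positive words of length at most $k$ have all their eigenvalues of modulus less than $2$. Regard it as a homomorphism $\pi_k$ from the free group on the letters $g_1,\dots,g_n,a,b$ to $\SL_D(\BC)$, and let $L_k$ be the associated representation $L$. By $(*)$, $|\Phi|$ is bounded above along the sequence, so $|\gD|$ is bounded away from $0$. Lemma \ref{lem:cramer} with $R=2$ gives a constant $c$ such that $\|L_k(\pi_k(w))\|\le c$ for all $k$ and all positive words $w$ of length at most $k-2$.

Along a subsequence, $L_k\circ\pi_k$ therefore converges to a homomorphism $\pi$ to $\SL_n(\BC)$ with $\|\pi(w)\|\le c$ for every positive word $w$. The closure of the set of these $\pi(w)$ is a compact subsemigroup of $\SL_n(\BC)$, hence a compact group. After a conjugation we may assume that $\pi$ takes values in $\mathrm U(n)$. For every word $w$ we have $\tr\pi_k(w)\to\frac1D\tr\pi(w)$, and so
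$$
 \lim|\tr\pi_k(w)|\le D,\qquad \lim|\tr\pi_k(w)-D|\le D\,\|\pi(w)-1\|_\op\le2D .
$$
In particular $\lim|\gD|\le n!\,D^n$. For unitary $x$ and $y$,
\begin{align*}
 \|xyx^{-1}y^{-1}-1\|_\op&=\|(x-1)(y-1)-(y-1)(x-1)\|_\op\\
 &\le2\|x-1\|_\op\|y-1\|_\op .
\end{align*}
Choose $1\le j\le J$ with $\|\pi(a)^j-1\|_\op\le1/4$. Then $\|\pi(w_\ell(a^j,b))-1\|_\op\le2^{1-\ell}$. So in the limit one factor of $\Phi$ has modulus at most $2D\cdot2^{-\ell}$, and the others at most $2D$. This gives $\lim|\gD\Phi|\le n!\,D^n(2D)^J2^{-\ell}<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:place}]
The group $\gC$ spans $M_D(K)$. By Lemma \ref{lem:escape} with $e=1$, so does $\gS^{n+1}$. Choose a basis $g_1,\dots,g_n$ in this set, so that $\gD\ne0$. We define $\theta\in K^\times$ according to the characteristic.

In characteristic $0$ the field $K$ embeds in $\BC$, so Lemma \ref{lem:nonzero} applies. The set $\gS\times\gS\subset\GL_{2D}(K)$ generates $\gC\times\gC$, so Lemma \ref{lem:escape} gives $a,b$ in a bounded power of $\gS$ with $\Phi(a,b)\ne0$. Put $\theta=\Phi(a,b)$.

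In characteristic $p$, one of the numbers $\tr(g_isg_j)$, $s\in\gS$, is transcendental over $\BF_p$. Indeed, otherwise Lemma \ref{lem:cramer} would place all entries of $L(\gS)$ in a finite field, and $\gC$ would be finite. Let $\theta$ be such a trace if $\gD$ is algebraic over $\BF_p$, and let $\theta=1$ if it is not. Either way $\gD\theta$ is transcendental.

Fix a bounded $N$ such that $\gS^N$ contains all the $g_isg_j$ with $s\in\gS$. In characteristic $0$, require also that it contain the words of $(*)$ and all positive words of length at most $N_0$ in $g_1,\dots,g_n,a,b$. Then $\gD$ and $\theta$ are integer polynomials, of bounded degree and with bounded coefficients, in a bounded number of eigenvalues of elements of $\gS^N$. There are two cases.

\emph{Case 1: $\gD\theta$ is transcendental over the prime field, or is an algebraic number which is not an algebraic integer.} The field generated by $\gD\theta$ has a non-Archimedean absolute value with $|\gD\theta|>1$, given respectively by the degree of a rational function or by a prime ideal in the denominator. Extend it to $K$, first to a purely transcendental extension by the Gauss norm and then to the algebraic closure \cite[Ch.~XII]{La}. The elements of absolute value at most $1$ form a ring which does not contain $\gD\theta$. Hence $R=\Lambda(\gS^N)>1$.

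\emph{Case 2: the characteristic is $0$ and $\gD\theta$ is an algebraic integer.} The product of its conjugates is a non-zero integer, so $|\gD\theta|\ge1$ for some embedding $\BQ(\gD\theta)\to\BC$. Extend this embedding to the countable field $K$, and use the complex absolute value. By Lemma \ref{lem:gap}, $R=\Lambda(\gS^N)\ge2$.

In both cases \eqref{eq:R} holds, $\theta$ is moderate, and $|\gD|^{-1}\le|\theta|$. By Lemma \ref{lem:cramer}, $L(s)$ is moderate for every $s\in\gS$.
\end{proof}

\section{Entropy of strongly irreducible groups}

We can now settle the strongly irreducible case, in a projective form.

\begin{thm}\label{thm:irreducible}
There is $m'=m'(D)$ such that, for $K$ and $\gS$ as in Theorem \ref{thm:place}, some two elements of $\gS^{m'}$ freely generate a free semigroup in $\PGL_D(K)$.
\end{thm}

All the dynamics is contained in one lemma.

\begin{lem}[Ping]\label{lem:ping}
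Given $M>1$ and $C$, there is $k=k(M,C)$ as follows. Assume \eqref{eq:R}, and let $a,b\in\SL_M(K)$ have norm at most $R^C$. Suppose that the eigenvalues $\ga_1,\dots,\ga_M$ of $a$, listed with multiplicity, satisfy $|\ga_i|\le R^{-2M}|\ga_1|$ for $i\ge2$. Let $v$ be an eigenvector for $\ga_1$, and suppose that $b^{M!}v\notin Kv$. Then for some $1\le j\le M$, the elements $a^k$ and $b^ja^k$ freely generate a free semigroup in $\PGL_M(K)$.
\end{lem}

\begin{proof}
In this proof the exponents implicit in ``moderate'' and in $O(1)$ depend only on $M$ and $C$. Normalize $v$ so that $\|v\|=1$.

\emph{The powers of $a$.} As $\det a=1$, we have $|\ga_1|>1$, so $x=a/\ga_1$ is moderate. Put $\gb_i=\ga_i/\ga_1$ and $q(T)=\prod_{i\ge2}(T-\gb_i)$. Then $P=q(x)/q(1)$ is the projection onto $Kv$ along the other generalized eigenspaces of $a$, and it is moderate by \eqref{eq:unit}. Thus $Pu=\varphi(u)v$, where $\varphi$ is a moderate linear form with $\varphi(v)=1$.

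For $k\ge0$ let $z_k=x^k-P=x^k(1-P)$. Then $z_kv=0$ and $q(x)z_k=0$. Expanding $q$, we see that for $k\ge M$ the matrix $z_k$ is a sum of fewer than $2^M$ terms, each of which is $\pm z_{k-i}$ times a product of $i$ of the $\gb$'s, with $1\le i<M$. Hence
$$
 \|z_k\|\le R^M\max_{1\le i<M}R^{-2Mi}\|z_{k-i}\|\le\max_{1\le i<M}R^{-i}\|z_{k-i}\| .
$$
Since $z_0,\dots,z_{M-1}$ are moderate, induction gives
\begin{equation}\label{eq:decay}
 \|z_k\|\le R^{O(1)-k}\qquad\text{for all }k\ge0 .
\end{equation}

\emph{The choice of $j$.} As $\det b=1$, the Cayley--Hamilton theorem gives $1=\sum_{j=1}^Mc_jb^j$ with moderate scalars $c_j$. Therefore $1=\sum_{j=1}^Mc_j\varphi(b^jv)$, and for some $j$ the number $\varphi(b^jv)$ has a moderate inverse. The matrix $y=b^j/\varphi(b^jv)$ is then moderate, and $\varphi(yv)=1$. Since $j$ divides $M!$, we have $yv\ne v$. Put $\gd=\|yv-v\|$, so that $0<\gd\le R^{O(1)}$. No lower bound on $\gd$ will be needed.

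\emph{The game.} Regard $A=\{u:\varphi(u)=1\}$ as an affine chart of projective space. For $t\in\{1,y\}$ let
$$
 U_t=\{u\in A:\|u-tv\|<\gd/R\},\qquad B=\{u\in A:\|u-v\|\le R\gd\}.
$$
By \eqref{eq:R}, $U_1$ and $U_y$ are disjoint non-empty subsets of $B$. For $u\in B$ we have $x^ku=v+z_k(u-v)$. So by \eqref{eq:decay},
$$
 tx^ku=tv+e,\qquad\text{where }\|e\|\le R^{O(1)-k}\gd .
$$
Let $k$ be large in terms of $M$ and $C$. Then $|\varphi(e)|<1/R$, so $|1+\varphi(e)|\ge1/R$ by \eqref{eq:unit}. The line through $tx^ku$ meets $A$ at the point
$$
 \frac{tv+e}{1+\varphi(e)}=tv+\frac{e-\varphi(e)\,tv}{1+\varphi(e)} .
$$
The last fraction has norm at most $R^{O(1)-k}\gd<\gd/R$. Thus, as projective transformations, $a^k$ maps $B$ into $U_1$ and $b^ja^k$ maps $B$ into $U_y$.

Take two distinct positive words in these two transformations, and cancel their common initial segment. Either the remaining words begin with different letters, and map $B$ to disjoint sets, or one is empty and the other maps $B$ to a proper subset. In both cases they are different in $\PGL_M(K)$.
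\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irreducible}]
Take the absolute value, the number $R$ and the representation $L$ from Theorem \ref{thm:place}, and let $a_0\in\gS^N$ have an eigenvalue of absolute value $R$. Order the eigenvalues of $L(a_0)$ so that $R=|\lambda_1|\ge\dots\ge|\lambda_n|$. Since $|\lambda_n|\le1$, there is $r<n$ with $|\lambda_{r+1}|\le R^{-1/n}|\lambda_r|$. Consider
$$
 \tau=\textstyle\bigwedge^rL:\SL_D(K)\to\SL_M(K),\qquad M=\binom nr .
$$
The matrix $\tau(a_0)$ has the simple eigenvalue $\ga=\lambda_1\cdots\lambda_r$, and its other eigenvalues have absolute value at most $R^{-1/n}|\ga|$. In particular $|\ga|>1$. Let $v$ be an eigenvector for $\ga$, and put $a=a_0^{2nM}$. Then $\tau(a)$ has the eigenvalue gap required in Lemma \ref{lem:ping}.

We claim that the polynomial map $g\mapsto(\tau(g)^{M!}v)\wedge v$ does not vanish on $\gC$. If it did, it would vanish on the identity component $H$ of the Zariski closure of $\gC$. Every element of a torus is an $M!$-th power in that torus, so all tori of $H$ would preserve the line $Kv$. Then $H$ would preserve this line and, having no non-trivial character, would fix $v$. This is impossible, because $H$ contains a positive power of $a_0$ and $|\ga|>1$.

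The coordinates of this map have degree at most $r\cdot M!$. By Lemma \ref{lem:escape}, some $b$ in a bounded power of $\gS$ satisfies $\tau(b)^{M!}v\notin Kv$. By Theorem \ref{thm:place}, $\tau(a)$ and $\tau(b)$ are moderate. Lemma \ref{lem:ping} now gives bounded $j$ and $k$ such that $\tau(a^k)$ and $\tau(b^ja^k)$ freely generate a free semigroup in $\PGL_M(K)$. Since $\tau$ sends scalars to scalars, $a^k$ and $b^ja^k$ do the same in $\PGL_D(K)$.
\end{proof}

\section{Entropy of arbitrary linear groups}

It remains to pass to a strongly irreducible group, which is done by the classical arguments of Clifford and Schreier.

\begin{lem}\label{lem:reduction}
Let $1\in\gS\subset\GL_d(K)$ generate a group $\gC$ which is not virtually solvable. There are an integer $1<D\le d$, a subgroup $\gC'\le\gC$ generated by $\gS^{2d-1}\cap\gC'$, and a homomorphism $\rho:\gC'\to\PGL_D(K)$, such that the preimage of $\rho(\gC')$ in $\SL_D(K)$ is strongly irreducible.
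\end{lem}

\begin{proof}
The identity component $H$ of the Zariski closure of $\gC$ is not solvable, so it cannot be put in triangular form. Hence the $H$-module $K^d$ has a composition factor $\sigma:H\to\GL_D(K)$ with $D>1$. The group $\gC$ normalizes $H$, so by the Jordan--H\"older theorem it permutes the isomorphism classes of the composition factors. Let $\gC'$ be the stabilizer of the class of $\sigma$. It has index at most $d$ and contains $\gC\cap H$.

For $\gamma\in\gC'$ there is an invertible matrix $\rho(\gamma)$ with
$$
 \sigma(\gamma h\gamma^{-1})=\rho(\gamma)\sigma(h)\rho(\gamma)^{-1}\qquad\text{for all }h\in H,
$$
and by Schur's lemma it is unique up to a scalar. This defines a homomorphism $\rho:\gC'\to\PGL_D(K)$, which agrees with $\sigma$ on $\gC\cap H$ modulo scalars. A subgroup of finite index in $\gC'$ meets the connected group $H$ in a Zariski dense subgroup, so its image under $\rho$ is irreducible. This proves the assertion on strong irreducibility.

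The set $\gC/\gC'$ has at most $d$ points. Each $s\in\gS$ permutes it with finite order, so the positive words act transitively. Let $o$ be the trivial coset. For each coset $x$ choose $p_x,q_x\in\gS^{d-1}$ with $p_xo=x$ and $q_xx=o$, taking $p_o=1$. By Schreier's lemma $\gC'$ is generated by the elements
$$
 p_{sx}^{-1}\,s\,p_x=(q_{sx}\,p_{sx})^{-1}(q_{sx}\,s\,p_x),\qquad s\in\gS,\ x\in\gC/\gC',
$$
and both expressions in parentheses lie in $\gS^{2d-1}\cap\gC'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $1\in\gS$. Let $K$ be an algebraic closure of the field generated by the entries of the elements of $\gS$; it is countable. Take $D$, $\gC'$ and $\rho$ from Lemma \ref{lem:reduction}. The map $\SL_D(K)\to\PGL_D(K)$ is onto and has finite kernel. So the preimage of $\rho(\gS^{2d-1}\cap\gC')$ in $\SL_D(K)$ is a finite set which contains $1$ and generates a strongly irreducible group. By Theorem \ref{thm:irreducible} there are two elements of $(\gS^{2d-1}\cap\gC')^{m'(D)}$ whose images under $\rho$ freely generate a free semigroup. The elements themselves then do so too. Hence
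$$
 d^+(\gS)\le m:=(2d-1)\max_{1<D\le d}m'(D).
$$
The $2^k$ positive words of length $k$ in these two elements are distinct and lie in $\gS^{mk}$, so $h(\gS)\ge(\log2)/m$.
\end{proof}

\begin{rem}
As in \cite{Ge}, the proof gives no explicit value of $m(d)$. The only ineffective step is the limit argument in Lemma \ref{lem:gap}, which is not used in positive characteristic.
\end{rem}

\end{document}
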